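\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\AR}{\mathcal{A}^{\mathcal{R}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal control of infinite-dimensional piecewise deterministic Markov
processes through a deterministic problem, and application to Optogenetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
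Renault, Thieullen and Tr\'elat proved that the finite-horizon control problem for
a Hilbert space valued piecewise deterministic Markov process (PDMP) has a
continuous value function and an optimal relaxed strategy. We give a short,
self-contained proof of this theorem, under weaker assumptions. The jumps are
moved into the running cost of an undiscounted deterministic control problem, and
Bellman's principle for that problem is applied at the jump times. The theory of
Markov decision processes is not used. The same proof covers the
Hodgkin-Huxley model of Optogenetics with point channels, for which it gives an
optimal bang-bang feedback.
\end{abstract}

\section*{Introduction}

In Optogenetics a neuron is made to express light-sensitive ion channels, such as
Channelrhodopsin-2 (ChR2), so that its membrane potential can be steered by
illumination. The channels switch at random between finitely many states, and
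between two switches the potential solves a cable equation. The resulting process
is an infinite-dimensional \emph{piecewise deterministic Markov process} (PDMP),
see \cite{Austin,BR}. Renault, Thieullen and Tr\'elat \cite{RTT} introduced the
following controlled version.

\begin{definition}\label{model}\textbf{The controlled Hodgkin-Huxley-ChR2 model.}
Channels sit at the points $x_i=i/N$, $0<i<N$. The state $d_i$ of the $i$th channel
belongs to a finite set $D_0$, and $d=(d_i)\in D:=D_0^{N-1}$.
\begin{itemize}
\item The control is the light intensity $u\in U:=[0,u_{max}]$.
\item The potential $v\in H^1_0(0,1)$ solves
\begin{equation}\label{cable}
\partial_t v=\frac1{C_m}\Delta v+\sum_i\big(A(d_i)-B(d_i)\,v(x_i)\big)\,\delta_{x_i},
\end{equation}
where $C_m>0$, and $A,B:D_0\to\R$ are given by the conductances and the driving
potentials.
\item The $i$th channel moves from $d_i$ to $y\neq d_i$ at rate
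$\sigma_{d_i,y}(v(x_i),u)$, the functions $\sigma_{y,y'}:\R\times U\to\R_+$ being
continuous. The new configuration is denoted by $d^{i:y}$.
\end{itemize}
\end{definition}

Given $V_{ref}\in H^1_0(0,1)$ and $\kappa>0$, and starting from $(v,d)$ at time
$h\le T$, one wants to track $V_{ref}$ with little light, that is, to minimize
\begin{equation}\label{tracking}
\EE\int_h^T\big(\kappa\|v_t-V_{ref}\|^2_{H^1_0}+u_t\big)\,\dd t .
\end{equation}

\begin{theorem}[{\cite[Theorem 0.1]{RTT}}]\label{thm:opto}
There is an ordinary control strategy that minimizes \eqref{tracking} for every
$(v,d,h)\in H^1_0(0,1)\times D\times[0,T]$, and the minimum is a continuous function
of $(v,d,h)$.
\end{theorem}

In \cite{RTT} this is deduced from the main result of that paper, a general
existence theorem in which the control acts on the flow, the jump rate and the
transition measure. Our purpose is to give a simpler proof of that result, which
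is Theorem \ref{thm:main} below.

The control of PDMPs by piecewise open-loop strategies goes back to Vermes
\cite{Vermes}. Existence is usually proved by passing to the Markov decision
process (MDP) of the post-jump states, as in \cite{Davis,FSS,BaR}. The proof in
\cite{RTT} takes this route. It shows that the PDMP and MDP problems are
equivalent, constructs bounding functions, and studies policies and $n$-stage value
functions. It then proves that the one-step operator preserves continuity, using
the relaxation theory of \cite{Papageorgiou}, the continuity of the survival function
and a monotone approximation. Later work characterizes the value function as a
viscosity or minimax solution \cite{BT,BK}. In the fixed point method of Davis and
Farid \cite{DF}, followed in \cite{BK}, the value after the jump is frozen and the
jump rate remains as a controlled discount.

We freeze the whole jump term. For a function $w$, consider the deterministic
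problem in which $d$ never changes and the running cost $c$ is replaced by
\[
c(v,u)+\sum_{r\in D}q(r|v,d,u)\,\big[w(v,r,t)-w(v,d,t)\big],
\]
where $q$ denotes the jump rates. Let $\cT w$ be its value. The proof has three steps.
\begin{enumerate}
\item By compactness, $\cT w$ is continuous and is attained.
\item By Picard iteration, $\cT$ has a fixed point $W$.
\item Bellman's principle for the deterministic problem holds at every time, hence
at the next jump time. In expectation, the added cost equals the jump of $W$. So $W$
is the value of the stochastic problem, and the deterministic minimizers form an
optimal strategy.
\end{enumerate}
None of the ingredients of \cite{RTT} listed above is needed. In particular the
survival function does not enter the minimization, and the only probabilistic
computation is the application of Fubini's theorem in \eqref{comp}. Apart from
textbook analysis, we quote only the compactness of the set of relaxed controls.

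These ideas have precedents. Freezing the coupling inside the Lagrangian is the
implicit variational principle that Jin, Wang and Yan \cite{JWY} use to represent
solutions of weakly coupled Hamilton-Jacobi systems. Random minimizers for such
systems, with an uncontrolled Markov chain, are constructed in \cite{DSZ}. When the
flow is absent or uncontrolled, step 2 is the known iteration on the Bellman
equation, see \cite{Pliska,HG}. Step 3 is an elementary form of martingale
verification \cite{BV}. Our contribution is to combine them for a controlled flow and
controlled jumps, without any differentiability of $W$ and without a notion of
generalized solution.

Section \ref{sec:frame} lists the assumptions. Section \ref{sec:relax} constructs the
relaxed flow and the process. Section \ref{sec:main} proves the main theorem and
discusses ordinary strategies, and Section \ref{sec:opto} proves Theorem
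\ref{thm:opto}. Statements of \cite{RTT} are numbered as in its arXiv version.

\section{Theoretical framework}\label{sec:frame}

Let $E$ be a separable Hilbert space, $D$ a finite set, $U$ a nonempty compact metric
space and $T>0$. We write $z=(v,d,h)$ for a point of
$\Upsilon:=E\times D\times[0,T]$. Between jumps the continuous component solves
$\dot v=-Lv+f_d(v,u)$ in the mild sense, where $-L$ generates a strongly continuous
semigroup $(S(t))_{t\ge0}$ on $E$. The discrete component jumps from $d$ to $r$ at
rate $\lambda_d(v,u)\mathcal Q(\{r\}|v,d,u)$. These data intervene only through
\begin{equation}\label{Fq}
F_d(t,v,u):=S(t)f_d(v,u),\qquad q(r|v,d,u):=\lambda_d(v,u)\,\mathcal Q(\{r\}|v,d,u).
\end{equation}
We therefore state the assumptions in terms of $F$ and $q$. This also allows the
Dirac masses in \eqref{cable}.

\begin{description}
\item[(H($F$))] Each $F_d:(0,T]\times E\times U\to E$ is continuous, and
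$S(s)F_d(t,v,u)=F_d(t+s,v,u)$ for $t+s\le T$. For some $k(t)=k_0t^{-\theta}$ with
$0\le\theta<1$,
\[
\|F_d(t,0,u)\|\le k(t),\qquad \|F_d(t,v,u)-F_d(t,v',u)\|\le k(t)\|v-v'\|.
\]
\item[(H($q$))] The functions $(v,u)\mapsto q(r|v,d,u)$ are nonnegative, continuous and
bounded on bounded sets, and $q(d|v,d,u)=0$.
\item[(H($c$))] The running cost $c:E\times U\to\R$ and the terminal cost $g:E\to\R$ are
continuous and bounded on bounded sets.
\end{description}

\begin{remark}\label{rem:RTT}
\emph{These assumptions follow from those of \cite[Theorem 3.1]{RTT}.} There $E$ is
the pivot space $H$ of a Gelfand triple, and it is assumed in particular that:
\begin{itemize}
\item[(i)] $S(t)$ is compact for $t>0$, and $f_d:E\times U\to E$ is Lipschitz in $v$,
uniformly in $u$, and continuous into $E$ with its weak topology;
\item[(ii)] $\lambda_d$ is nonnegative, bounded, continuous in $u$, and Lipschitz in $v$ on
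compact sets, uniformly in $u$; $\mathcal Q(\{r\}|\cdot,d,\cdot)$ is continuous and vanishes
for $r=d$;
\item[(iii)] $c$ and $g$ are quadratic polynomials in $\|v\|$ and in the distance from $u$
to a fixed point.
\end{itemize}
Under (i) the set $f_d(0,U)$ is weakly compact, hence bounded, so the bounds in (H($F$))
hold with $\theta=0$. Let $(t_n,v_n,u_n)\to(t,v,u)$ with $t>0$. The compact operator
$S(t/2)$ turns the weak convergence of $f_d(v_n,u_n)$ into norm convergence. Applying
$S(t_n-t/2)$, we see that $F_d$ is continuous. Under (ii), $\lambda_d$ is jointly
continuous, because a convergent sequence and its limit form a compact set. This
gives (H($q$)). Finally (iii) gives (H($c$)).
\end{remark}

From now on (H($F$)), (H($q$)) and (H($c$)) are in force.

\section{Relaxed controls}\label{sec:relax}

\noindent\textbf{Notation and reminder.} For a probability measure $m$ on $U$ we write
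$\psi(m):=\int_U\psi(u)\,m(\dd u)$, and likewise for functions with further arguments.
Let $\cR$ be the set of \emph{relaxed rules}: measurable families
$\gamma=(\gamma_s)_{s\in[0,T]}$ of probability measures on $U$, up to equality almost
everywhere. It carries the coarsest topology for which
$\gamma\mapsto\int_0^T\psi(s,\gamma_s)\,\dd s$ is continuous for all
$\psi\in L^1((0,T),C(U))$. It is a classical consequence of the Banach-Alaoglu theorem
that \emph{$\cR$ is compact and metrizable} \cite[Chapter IV]{Warga}. We choose the
representative $\gamma_t=\lim_n n\int_{t-1/n}^t\gamma_s\,\dd s$ where this weak limit
exists, and a fixed Dirac mass elsewhere. Then $(t,\gamma)\mapsto\gamma_t$ is Borel.

\subsection{Relaxed controls for the PDE}

\begin{lemma}\label{lem:weak}
Let $G_n,G$ map $[0,T]\times U$ into $E$ or $\R$. Assume that they are measurable in $s$,
continuous in $u$, and bounded in norm by one integrable function of $s$. If
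$G_n(s,\cdot)\to G(s,\cdot)$ uniformly for almost every $s$, and $\gamma^n\to\gamma$ in
$\cR$, then $\int_0^TG_n(s,\gamma^n_s)\,\dd s\to\int_0^TG(s,\gamma_s)\,\dd s$ in norm.
\end{lemma}

\begin{proof}
The seminorm $|G|_1:=\int_0^T\max_u\|G(s,u)\|\,\dd s$ bounds $\|\int_0^TG(s,\gamma_s)\,\dd s\|$
for all $\gamma$. Let $P_j$ be the projection on the first $j$ vectors of an orthonormal
basis. Then $P_j\to\mathrm{Id}$ uniformly on each compact set $G(s,U)$. By dominated
convergence, $|G_n-G|_1\to0$ and $|P_jG-G|_1\to0$. We may thus assume that $G_n=G$ and
that $G$ takes values in a finite-dimensional space. The claim is then the definition
of the topology of $\cR$.
\end{proof}

For $(v,h)\in E\times[0,T]$, $\gamma\in\cR$ and a step function $s\mapsto d_s\in D$, the
relaxed PDE in mild form is
\begin{equation}\label{mild}
v_t=S(t-h)v+\int_h^tF_{d_s}(t-s,v_s,\gamma_s)\,\dd s,\qquad h\le t\le T.
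\end{equation}
When $d_s\equiv d$ and $z=(v,d,h)$, we denote its solution by $\phi^\gamma_t(z)$, and we
put $\phi_t^\gamma(z):=v$ for $t<h$. We call $K\subset\Upsilon$ \emph{stable} if
$(\phi_t^\gamma(z),r,t)\in K$ for all $z=(v,d,h)\in K$, $\gamma\in\cR$, $r\in D$ and
$t\in[h,T]$.

\begin{proposition}\label{prop:flow}
\noindent a) Equation \eqref{mild} has a unique continuous solution, and
$\|v_t\|\le C(1+\|v\|)$ with $C$ independent of $v$, $h$, $t$, $\gamma$ and $(d_s)$.

\noindent b) On $[h,t]$ the solution depends only on the values of $\gamma$ and $(d_s)$ on
$[h,t]$. On $[t,T]$ it is the solution issued from $(v_t,t)$.

\noindent c) Every bounded subset of $\Upsilon$ is contained in a bounded stable set.

\noindent d) For each $t$, the map $(z,\gamma)\mapsto\phi^\gamma_t(z)$ is continuous on
$\Upsilon\times\cR$.
\end{proposition}

\begin{proof}
a) The right-hand side of \eqref{mild} defines a map $\Gamma$ of $C([h,T],E)$ into itself.
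Indeed, stopping the integral at $(t-\varepsilon)\vee h$ gives a continuous function of
$t$, with a uniform error $O(\varepsilon^{1-\theta})$. Choose $\beta>0$ with
$\int_0^Te^{-\beta s}k(s)\,\dd s\le\frac12$. Then $\Gamma$ is a $\frac12$-contraction for
the norm $\sup_te^{-\beta t}\|v_t\|$, and the norm of its fixed point is at most twice
that of $\Gamma0$.

b) This follows from uniqueness, which also holds on $[h,t]$, and from the identity
$S(s)F_d(t,\cdot,\cdot)=F_d(t+s,\cdot,\cdot)$.

c) Take all the points $(v_t,r,t)$ with $r\in D$ and $t\in[h,T]$, where $(v_s)$ solves
\eqref{mild} for some $\gamma$, some $(d_s)$ and some $(v,d,h)$ in the given set. This set
is bounded by a). It is stable by b), since rules and step functions can be
concatenated.

d) Let $(z_n,\gamma^n)\to(z,\gamma)$ with $z_n=(v_n,d,h_n)$. Write $\phi^n$ and $\phi$ for
the corresponding flows. For $t\in[0,T]$,
\[
\phi^n_t=S\big((t-h_n)^+\big)v_n+\int_0^T\one_{\{h_n<s<t\}}F_d(t-s,\phi^n_s,\gamma^n_s)\,\dd s .
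\]
Replacing $\phi^n_s$ by $\phi_s$ changes the right-hand side by at most
$\int_0^tk(t-s)\|\phi^n_s-\phi_s\|\,\dd s$. The new expression tends to $\phi_t$ by Lemma
\ref{lem:weak}. By Fatou's lemma, the bounded function
$e(t):=\limsup_n\|\phi^n_t-\phi_t\|$ satisfies $e(t)\le\int_0^tk(t-s)e(s)\,\dd s$. Hence
$\sup_te^{-\beta t}e(t)$ is at most half of itself, and $e=0$.
\end{proof}

\subsection{Relaxed controls for the PDMP}

\begin{definition}\label{def:process}\textbf{Strategies. Controlled process.}

\noindent a) The set $\AR$ of \emph{relaxed strategies} consists of the Borel maps
$\mu:\Upsilon\to\cR$. A strategy is \emph{ordinary} if $\mu(z)_t=\delta_{\alpha(z,t)}$ for
almost every $t$, with $\alpha:\Upsilon\times[0,T]\to U$ Borel.

\noindent b) For $\mu\in\AR$ and $z\in\Upsilon$, the process is built from a sequence
$Z_n=(v_{T_n},d_{T_n},T_n)$ with $Z_0=z$, where $T_n$ is the $n$th jump time truncated at
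$T$. Given $Z_0,\dots,Z_n$, put $d:=d_{T_n}$ and, for $t\in[T_n,T]$,
\begin{equation}\label{local}
\gamma:=\mu(Z_n),\quad \phi_t:=\phi^\gamma_t(Z_n),\quad q_t(r):=q(r|\phi_t,d,\gamma_t),\quad
\chi_t:=\exp\Big(-\int_{T_n}^t\sum_rq_s(r)\,\dd s\Big).
\end{equation}
Then $Z_{n+1}=(\phi_t,r,t)$ with probability $\chi_tq_t(r)\,\dd t$, for $T_n<t<T$ and
$r\in D$, and $Z_{n+1}=(\phi_T,d,T)$ with the remaining probability $\chi_T$. For
$T_n\le t<T_{n+1}$ the state is $(v_t,d_t):=(\phi_t,d)$ and the control is $m_t:=\gamma_t$.
\end{definition}

The flow is continuous in $t$ and in $(z,\gamma)$ separately, hence Borel, so this
defines a Markov chain $(Z_n)$. It is the relaxed process of \cite[Section 2]{RTT},
except that we read a rule at the current time and not at the time elapsed since the
last jump. The two conventions give the same controlled processes. They are exchanged
by the shifts $(h,\gamma)\mapsto\gamma_{(\cdot\pm h)\bmod T}$, which are continuous because
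translation is continuous in $L^1((0,T),C(U))$.

For a bounded stable set $K$, let $M_K\ge1$ be a bound for $\sum_rq(r|v,d,u)$ over
$(v,d,h)\in K$ and $u\in U$. A process that starts in $K$ stays in $K$.

Let $\EE_n$ and $\PP_n$ denote conditioning on $Z_0,\dots,Z_n$. We have
$\chi_t=\PP_n(T_{n+1}>t)$ for $T_n\le t<T$. For any bounded Borel function $\psi(t,r)$,
which may depend on $Z_n$, Fubini's theorem therefore gives
\begin{equation}\label{comp}
\EE_n\big[\one_{\{T_{n+1}<T\}}\psi(T_{n+1},d_{T_{n+1}})\big]
=\int_{T_n}^T\!\chi_t\sum_rq_t(r)\psi(t,r)\,\dd t
=\EE_n\int_{T_n}^{T_{n+1}}\!\sum_rq_t(r)\psi(t,r)\,\dd t .
\end{equation}
Taking $\psi=1$ and summing over $n$, we get $\sum_n\PP(T_{n+1}<T)\le M_KT$. Thus, almost
surely, $T_n=T$ for $n$ large, and the process is defined on all of $[h,T]$.

\section{Main results}\label{sec:main}

\subsection{The optimal control problem}

For $z=(v,d,h)\in\Upsilon$, the expected cost of $\mu\in\AR$ and the value function are
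\[
V_\mu(z):=\EE^\mu_z\Big[\int_h^Tc(v_t,m_t)\,\dd t+g(v_T)\Big],\qquad
\tilde V(z):=\inf_{\mu\in\AR}V_\mu(z).
\]
By Remark \ref{rem:RTT}, the following statement contains \cite[Theorem 3.1]{RTT}.

\begin{theorem}\label{thm:main}
Under {\rm(H($F$))}, {\rm(H($q$))} and {\rm(H($c$))}, the function $\tilde V$ is continuous on
$\Upsilon$, and there exists $\mu^*\in\AR$ such that $V_{\mu^*}(z)=\tilde V(z)$ for all
$z\in\Upsilon$.
\end{theorem}

\subsection{Optimal control of a deterministic problem}

Let $\cC$ be the space of continuous functions $\Upsilon\to\R$ that are bounded on
bounded sets. For $w\in\cC$ and $z=(v,d,h)$ we define
\begin{align*}
\ell_w(v,d,t,u)&:=c(v,u)+\sum_{r\in D}q(r|v,d,u)\big[w(v,r,t)-w(v,d,t)\big],\\
J_w(z,\gamma)&:=\int_h^T\ell_w(\phi^\gamma_s(z),d,s,\gamma_s)\,\dd s+g(\phi^\gamma_T(z)),\\
\cT w(z)&:=\inf_{\gamma\in\cR}J_w(z,\gamma).
\end{align*}
The first lemma is classical \cite[Section 7.5]{BS}. We include its short proof.

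\begin{lemma}\label{lem:select}
Let $Y$ be a nonempty compact metric space and $J:\Upsilon\times Y\to\R$ a continuous
function. Then $z\mapsto\min_yJ(z,y)$ is continuous, and a minimizer can be chosen as a
Borel function of $z$.
\end{lemma}

\begin{proof}
If $z_n\to z$, then $J(z_n,\cdot)\to J(z,\cdot)$ uniformly, so the minimum is continuous.
Let $p$ be a continuous map from the Cantor set onto $Y$, and let $x(z)$ be the least
point at which $J(z,p(\cdot))$ is minimal. If $z_n\to z$, every cluster point of $x(z_n)$
minimizes $J(z,p(\cdot))$. So $x$ is lower semicontinuous, and $p\circ x$ is Borel.
\end{proof}

\begin{lemma}\label{lem:det}
Let $w\in\cC$.

\noindent a) $\cT w\in\cC$, and there is $\mu\in\AR$ such that $J_w(z,\mu(z))=\cT w(z)$ for all
$z$.

\noindent b) (Bellman's principle.) For all $z=(v,d,h)$, $\gamma\in\cR$ and $t\in[h,T]$,
\begin{equation}\label{bellman}
\cT w(z)\le\int_h^t\ell_w(\phi^\gamma_s(z),d,s,\gamma_s)\,\dd s+\cT w(\phi^\gamma_t(z),d,t),
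\end{equation}
with equality if $\gamma$ minimizes $J_w(z,\cdot)$.
\end{lemma}

\begin{proof}
a) By Proposition \ref{prop:flow}a), $J_w$ is bounded on bounded sets. Let
$(z_n,\gamma^n)\to(z,\gamma)$ with $z_n=(v_n,d,h_n)$. Since $\ell_w$ is continuous and $U$
is compact, Proposition \ref{prop:flow} shows that Lemma \ref{lem:weak} applies to
$G_n(s,u):=\one_{\{s>h_n\}}\ell_w(\phi_s^{\gamma^n}(z_n),d,s,u)$. The terminal term converges
by Proposition \ref{prop:flow}d). Hence $J_w$ is continuous, and we conclude by Lemma
\ref{lem:select} with $Y=\cR$.

b) Put $z':=(\phi_t^\gamma(z),d,t)$, and let $I$ be the integral in \eqref{bellman}. If
$\gamma'$ agrees with $\gamma$ before $t$, then $J_w(z,\gamma')=I+J_w(z',\gamma')$ by
Proposition \ref{prop:flow}b). Choosing $\gamma'$ optimal for $z'$ after $t$ gives
\eqref{bellman}. If $\gamma$ is optimal for $z$, the choice $\gamma'=\gamma$ gives the
reverse inequality.
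\end{proof}

\begin{lemma}\label{lem:fix}
There exists $W\in\cC$ such that $\cT W=W$.
\end{lemma}

\begin{proof}
Let $K$ be a bounded stable set. Put $M:=M_K$ and
$\|w\|_K:=\sup_{(v,d,h)\in K}e^{-4M(T-h)}|w(v,d,h)|$. For $w,w'\in\cC$, $z\in K$ and
$\gamma\in\cR$,
\[
|J_w(z,\gamma)-J_{w'}(z,\gamma)|\le\|w-w'\|_K\int_h^T2Me^{4M(T-s)}\,\dd s
\le\tfrac12e^{4M(T-h)}\|w-w'\|_K .
\]
Hence $\|\cT w-\cT w'\|_K\le\frac12\|w-w'\|_K$. By Proposition \ref{prop:flow}c), the
iterates $\cT^n0$ converge uniformly on bounded sets. Their limit belongs to $\cC$, and
it is a fixed point by the same inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $W$ be given by Lemma \ref{lem:fix}, and note that $W(v,d,T)=g(v)$. We prove:
\begin{equation}\label{claim}
\text{$W\le V_\mu$ for all $\mu\in\AR$, with equality if $\mu(z)$ minimizes $J_W(z,\cdot)$ for
every $z$.}
\end{equation}
Such a strategy exists by Lemma \ref{lem:det}a). So \eqref{claim} shows that it is
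optimal and that $\tilde V=W$ is continuous.

Fix $\mu$ and $z=(v,d_h,h)$. The process stays in a bounded stable set, so all the
quantities below are bounded. Fix $n$, use the notation \eqref{local}, and put
$\tau:=T_{n+1}$ and $\psi(t,r):=W(\phi_t,r,t)-W(\phi_t,d,t)$. Since $\cT W=W$, inequality
\eqref{bellman} at the point $Z_n$ and the time $t=\tau$ reads
\[
W(Z_n)\le\int_{T_n}^{\tau}c(v_t,m_t)\,\dd t+\int_{T_n}^{\tau}\sum_rq_t(r)\psi(t,r)\,\dd t
+W(\phi_\tau,d,\tau).
\]
By \eqref{comp}, the middle term has the same conditional expectation as
\[
\one_{\{\tau<T\}}\psi(\tau,d_\tau)=W(Z_{n+1})-W(\phi_\tau,d,\tau).
\]
Therefore $W(Z_n)\le\EE_n\big[\int_{T_n}^{T_{n+1}}c(v_t,m_t)\,\dd t+W(Z_{n+1})\big]$, and by
induction
\[
W(z)\le\EE^\mu_z\Big[\int_h^{T_n}c(v_t,m_t)\,\dd t+W(Z_n)\Big].
\]
Almost surely, $T_n=T$ and $W(Z_n)=g(v_T)$ for $n$ large. Dominated convergence gives
$W(z)\le V_\mu(z)$. If $\mu$ minimizes $J_W$, all these inequalities are equalities by
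Lemma \ref{lem:det}b). This proves \eqref{claim}.\qed

\begin{remark}
The proof of $W\le V_\mu$ is unchanged if the rule used after $T_n$ is a Borel function of
$Z_0,\dots,Z_n$. Thus $\mu^*$ is also optimal among history-dependent strategies.
\end{remark}

\subsection{Optimal ordinary strategies}

Part b) of the next statement is \cite[Theorem 3.4]{RTT}. Part a) is in the spirit of the
known results for uncontrolled flows \cite{Pliska,HG}, and it requires no convexity.

\begin{theorem}\label{thm:ord}
\noindent a) Assume that $F$ does not depend on $u$. There is a Borel map $u^*:\Upsilon\to U$
such that $u^*(z)$ minimizes $\ell_{\tilde V}(z,\cdot)$ for all $z$. For any such map, the
feedback $u_t=u^*(v_t,d_t,t)$ defines an optimal ordinary strategy.

\noindent b) Assume that $U$ is a compact convex subset of a Banach space. Assume also that,
as functions of $u$, $F$ is affine, $\sum_rq(r|v,d,u)$ is concave, and $c$ and each
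$q(r|v,d,u)$ are convex. If $\mu^*\in\AR$ is optimal, so is the ordinary strategy
$\alpha(z,t):=\int_Uu\,\mu^*(z)_t(\dd u)$.
\end{theorem}

\begin{proof}
a) Lemma \ref{lem:select} with $Y=U$ provides $u^*$. The flow $\phi_t(z)$ does not depend on
$\gamma$, so the rule $\alpha(z,t):=u^*(\phi_t(z),d,t)$ minimizes the integrand of
$J_{\tilde V}(z,\cdot)$ at every time. Now apply \eqref{claim}.

b) Each rate is the total rate minus the other rates. It is therefore concave as well as
convex, hence affine. Passing to barycenters thus changes neither the flow nor the rates,
and the law of the process is the same. By Jensen's inequality the cost does not increase.
\end{proof}

\section{Application to Optogenetics}\label{sec:opto}

\subsection{Proof of Theorem \ref{thm:opto}}

Let $E:=H^1_0(0,1)$ with the norm $\|v\|:=\|v'\|_{L^2}$, so that $|v(x)|\le\|v\|$ for all $x$.
Let $S$ be the Dirichlet heat semigroup generated by $C_m^{-1}\Delta$, which is strongly
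continuous on $E$. It regularizes Dirac masses, as in \cite{Austin}. Indeed, with
$e_j:=\sqrt2\sin(j\pi\,\cdot)$, we have for $t>0$
\[
S(t)\delta_x=\sum_{j\ge1}e^{-\pi^2j^2t/C_m}e_j(x)\,e_j,\qquad
\|S(t)\delta_x\|^2\le2\pi^2\sum_{j\ge1}j^2e^{-2\pi^2j^2t/C_m}\le Ct^{-3/2}.
\]
Moreover $S(s)S(t)\delta_x=S(t+s)\delta_x$, so $t\mapsto S(t)\delta_x$ is continuous from
$(0,T]$ to $E$. The mild form of \eqref{cable} is \eqref{mild} with
\[
F_d(t,v):=\sum_i\big(A(d_i)-B(d_i)v(x_i)\big)\,S(t)\delta_{x_i}.
\]
This function satisfies (H($F$)) with $\theta=3/4$ and does not depend on $u$. The nonzero
rates are $q(d^{i:y}|v,d,u)=\sigma_{d_i,y}(v(x_i),u)$, and they satisfy (H($q$)) because
$|v(x_i)|\le\|v\|$. The costs $c(v,u)=\kappa\|v-V_{ref}\|^2_{H^1_0}+u$ and $g=0$ satisfy
(H($c$)). By Theorem \ref{thm:ord}a), an ordinary strategy attains $\tilde V$. The minimum
of \eqref{tracking} over ordinary strategies is therefore $\tilde V$, which is continuous by
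Theorem \ref{thm:main}.\qed

\subsection{Variants of the model}

\paragraph{Mollified channels.} Section 4.1 of \cite{RTT} replaces $\delta_{x_i}$ by a
function $\xi_i\in C^\infty_c(0,1)$ and $v(x_i)$ by $(\xi_i,v)_{L^2}$. Then (H($F$)) holds with
$\theta=0$, both for $E=H^1_0(0,1)$ and for $E=L^2(0,1)$. The proof above applies in either
case, with the tracking error measured in the norm of $E$.

\paragraph{The four-state ChR2 model.} In the main example of \cite{RTT}, light acts only on
the two transitions $c_j\to o_j$, $j=1,2$, from a closed to an open state, whose rates are
$\varepsilon_ju$. Then $\ell_{\tilde V}$ is affine in $u$, with slope
\[
\Sigma(v,d,t):=1+\sum_{j=1,2}\varepsilon_j\sum_{i:\,d_i=c_j}
\big[\tilde V(v,d^{i:o_j},t)-\tilde V(v,d,t)\big].
\]
By Theorem \ref{thm:ord}a), the bang-bang feedback
$u_t=u_{max}\one_{\{\Sigma(v_t,d_t,t)<0\}}$ is optimal.

\paragraph{Nonlinear ChR2 models.} Section 4.2 of \cite{RTT} also considers rates that depend
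logarithmically on the light, for which it obtains optimal relaxed strategies only. Our proof
of Theorem \ref{thm:opto} uses nothing about the $\sigma_{y,y'}$ beyond their continuity and
their sign. These models therefore have optimal ordinary feedback strategies too.

\end{document}
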